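\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\mca}{\mathcal{A}}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mcf}{\mathcal{F}}
\newcommand{\mcg}{\mathcal{G}}
\newcommand{\fam}{\mathfrak{F}}
\newcommand{\iso}[1]{#1/{\cong}}
\newcommand{\rank}{\mathsf{rank}_{\mathbb{R}}}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{A short proof of the rank formula for the number of decks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The deck of a graph is the multiset of its unlabelled vertex-deleted
  subgraphs. For each sequence of graphs on fewer than $n$ vertices,
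  Kocay's lemma gives a linear equation in the subgraph counts of the
  $n$-vertex graphs with a given deck. Oliveira and Thatte proved that
  the largest rank of a system of these equations is the number of
  distinct decks. Their theorem covers graphs, directed graphs and
  hypergraphs, and all finite recognisable classes that satisfy Kocay's
  lemma.

  We give a short, self-contained proof in the same generality. The
  upper bound on the rank takes one matrix multiplication. For the lower
  bound, we write the indicator function of a deck as a product of
  binomial coefficients, and expand the product. As in the original
  proof, sequences of at most $n$ graphs on $n-1$ vertices suffice.
\end{abstract}

\section{Introduction}

The reconstruction conjecture of Kelly \cite{kelly} and Ulam \cite{ulam}
says that a finite simple graph with three or more vertices is
determined up to isomorphism by its \emph{deck}, the multiset of its
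unlabelled vertex-deleted subgraphs. It is known to hold for trees
\cite{kelly} and for graphs with at most thirteen vertices \cite{mckay},
while its analogue for directed graphs is false \cite{stockmeyer}.
Bondy \cite{bondy} surveys the subject.

Much of what can be read from a deck comes from two counting lemmas. Let
$G$ have $n$ vertices, and write $s(F,G)$ for the number of copies of
$F$ in $G$. By Kelly's lemma \cite{kelly}, the deck determines $s(F,G)$
whenever $F$ has fewer than $n$ vertices. By Kocay's lemma
\cite{kocay81}, for each sequence $\mcf$ of such graphs it also
determines $\sum_H c(\mcf,H)s(H,G)$. Here $H$ runs over the unlabelled
$n$-vertex graphs, and $c(\mcf,H)$ counts the covers of $H$ by $\mcf$.

Oliveira and Thatte \cite{ot} found how many of the resulting equations
are independent. Let $d(n)$ be the number of decks of $n$-vertex graphs.
They proved that every matrix of covering numbers $c(\mcf,H)$ has rank
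at most $d(n)$, and that some such matrix has rank exactly $d(n)$. Thus
the conjecture holds for $n$ vertices precisely when one of these
matrices has full column rank. They proved the same for directed graphs
and hypergraphs, and for every finite recognisable class that satisfies
Kocay's lemma \cite[Theorems 3.2 and 3.4]{ot}.

The purpose of this note is to simplify the proof. For the upper bound,
Oliveira and Thatte construct independent vectors in the kernel of the
matrix. For the lower bound, they introduce non-overlapping covers,
relate them to ordinary covers by a recurrence over set partitions,
invert the recurrence, and then show that a certain relation on decks is
a partial order.

Our argument needs none of these constructions. Multiplying a matrix of
covering numbers by the invertible matrix $(s(H,G))$ leaves at most one
distinct column for each deck, which gives the upper bound. For the
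lower bound, we observe that the indicator function of a deck is an
explicit polynomial of degree $n$ in the counts of $(n-1)$-vertex
subgraphs. Its coefficients prescribe a linear combination of rows, and
these combinations form a triangular system. Neither bound uses
recognisability, and the lower bound holds whether or not the class
satisfies Kocay's lemma. We also obtain a closed formula for a basis of
the row space.

The use of polynomials in subgraph counts goes back at least to Kocay's
algebra of subgraphs \cite{kocay82} and Mnukhin's orbit algebras
\cite{mnukhin}. Mnukhin showed that the conjecture is equivalent to the
algebra of subgraphs being generated by graphs with an isolated vertex;
we follow the account of Pouzet and Thi\'ery \cite{pt}. The latter
authors also state that the corresponding polynomial invariants separate
graphs with different decks \cite[Lemme 1.1]{pt}. These results are the
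closest antecedents of our approach, and our product of binomial
coefficients is an explicit form of this separation, of degree $n$.

The other tools are standard. Triangular inversion of subgraph counts,
and the passage between subgraphs and induced subgraphs, can be found in
Lov\'asz \cite[Chapter 5]{lovasz}. Expansions of graph parameters in
subgraph counts are also used in the recent paper \cite{dmrssz}, which
has applications to reconstruction. From \cite{ot} we keep the plan of
exhibiting a triangular matrix with one column for each deck. Everything
that we use is proved below.

\section{Preliminaries}

We work in the setting of \cite{ot}. A \emph{graph} is a finite
undirected graph, directed graph or hypergraph, with loops and multiple
edges allowed. It has $v(G)$ vertices and $e(G)$ edges. An
\emph{unlabelled graph} is an isomorphism class. We write $X\subseteq G$
if $X$ is a subgraph of $G$; a subgraph is specified by its vertex set
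and its edge set, so parallel edges are distinguished. The numbers of
subgraphs and of induced subgraphs of $G$ isomorphic to $F$ are denoted
by $s(F,G)$ and $\ind(F,G)$, respectively.

\begin{defn}[Decks]
  The \emph{cards} of $G$ are the graphs $G-u$, for $u\in V(G)$,
  obtained by removing $u$ and its incident edges. The \emph{deck} of
  $G$ is the multiset of their isomorphism classes. We write $G\sim H$
  if $G$ and $H$ have the same deck.
\end{defn}

An edge incident with every vertex lies on no card. Such edges are
called \emph{big}, and they are excluded as in \cite{ot}. Fix $n\geq 2$,
and let $\mcg_n$ be the set of $n$-vertex graphs with no big edge. It
contains all simple $n$-vertex graphs when $n\geq 3$.

\begin{defn}[Classes]
  A \emph{class} is a set $\mcc_n\subseteq\mcg_n$ closed under
  isomorphism. It is \emph{finite} if the set $\iso{\mcc_n}$ of its
  unlabelled graphs is finite. We denote the number of decks of its
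  members by $d(\mcc_n)$. The class is \emph{recognisable} if it
  contains every graph of $\mcg_n$ having one of these decks. A graph
  $G\in\mcg_n$ is \emph{reconstructible} if all graphs of $\mcg_n$ with
  the deck of $G$ are isomorphic.
\end{defn}

\begin{defn}[Covers]
  Let $\mcf=(F_1,\ldots,F_m)$ be a sequence of graphs. The
  \emph{covering number} $c(\mcf,G)$ counts the tuples
  $(X_1,\ldots,X_m)$ of subgraphs of $G$ whose union is $G$ and in which
  $X_k\cong F_k$ for every $k$.
\end{defn}

We need two well-known facts.

\begin{lem}\label{l:inv}
  For every finite set $\mca$ of unlabelled graphs, the matrix
  $S_\mca=(s(X,Y))_{X,Y\in\mca}$ is invertible.
\end{lem}

\begin{proof}
  List $\mca$ in non-decreasing order of $v+e$. A proper subgraph has a
  smaller value of $v+e$, so $S_\mca$ is triangular with ones on the
  diagonal.
\end{proof}

\begin{lem}[Kocay's identity, \cite{kocay81}]\label{l:id}
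  For every graph $G$ and every sequence $\mcf=(F_1,\ldots,F_m)$,
  \begin{equation}\label{e:id}
    \prod_{k=1}^m s(F_k,G)=\sum_{X\subseteq G}c(\mcf,X).
  \end{equation}
\end{lem}

\begin{proof}
  The left side counts the tuples $(X_1,\ldots,X_m)$ of subgraphs of $G$
  with $X_k\cong F_k$. The right side counts them according to their
  union $X$.
\end{proof}

\begin{defn}\label{d:kocay}
  A class $\mcc_n$ \emph{satisfies Kocay's lemma} if, for each sequence
  $\mcf$ of graphs on fewer than $n$ vertices, the sum
  \[
    \sum_{H\in\iso{\mcc_n}}c(\mcf,H)s(H,G)
  \]
  takes the same value on any two graphs $G\in\mcc_n$ with the same
  deck.
\end{defn}

The definition in \cite{ot} also compares $G$ with graphs outside the
class. It implies ours, and the two agree for recognisable classes.

\begin{example}\label{ex:all}
  A class closed under deleting edges satisfies Kocay's lemma. Indeed,
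  the sum in Definition~\ref{d:kocay} then consists of the terms of
  \eqref{e:id} with $v(X)=n$. Double counting gives
  $(n-v(F))\,s(F,G)=\sum_u s(F,G-u)$, so the deck determines $s(F,G)$
  for $v(F)<n$; this is Kelly's lemma. Hence the deck determines both
  the left side of \eqref{e:id} and the sum of the terms with $v(X)<n$.
  In particular, the class of all simple graphs on $n\geq3$ vertices
  satisfies Kocay's lemma. See \cite{ot} for further examples.
\end{example}

\begin{defn}
  Given a finite class $\mcc_n$ and a family $\fam$ of sequences of
  graphs on fewer than $n$ vertices, the \emph{matrix of covering
    numbers} is
  \[
    M_{\fam,\mcc_n}=\bigl(c(\mcf,H)\bigr)_{\mcf\in\fam,\;H\in\iso{\mcc_n}}.
  \]
\end{defn}

\section{On the rank of a matrix of covering numbers}

\subsection{The number of decks bounds the rank}

\begin{thm}\label{t:upper}
  If a finite class $\mcc_n$ satisfies Kocay's lemma, then
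  $\rank(M_{\fam,\mcc_n})\leq d(\mcc_n)$ for every family $\fam$.
\end{thm}

\begin{proof}
  Put $M=M_{\fam,\mcc_n}$ and $S=S_{\iso{\mcc_n}}$. The $(\mcf,G)$ entry
  of $MS$ is the sum in Definition~\ref{d:kocay}, so graphs with the
  same deck index equal columns of $MS$. Since $S$ is invertible,
  $\rank(M)=\rank(MS)\leq d(\mcc_n)$.
\end{proof}

\begin{cor}\label{c:full}
  If, in addition, $\mcc_n$ is recognisable and some $M_{\fam,\mcc_n}$
  has full column rank, then all graphs in $\mcc_n$ are reconstructible.
\end{cor}

\subsection{A matrix that attains the bound}

\begin{thm}\label{t:lower}
  Let $\mcc_n$ be a finite class, and let $d=d(\mcc_n)$. Let $\mca$ be
  the set of unlabelled $(n-1)$-vertex subgraphs of members of $\mcc_n$,
  and let $\fam$ be the family of all non-empty sequences of at most $n$
  graphs from $\mca$. Then $\rank(M_{\fam,\mcc_n})\geq d$. If $\mcc_n$
  satisfies Kocay's lemma, then equality holds.
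\end{thm}

\begin{proof}
  Let $w(G)=\sum_u e(G-u)$ be the total number of edges on the cards of
  $G$. Choose graphs $G_1,\ldots,G_d\in\mcc_n$, one for each deck, with
  $w(G_1)\leq\cdots\leq w(G_d)$. Throughout the proof, $X$ ranges over
  the subgraphs of members of $\mcc_n$. Define
  \[
    q_i(X)=\prod_{D\in\mca}\binom{\ind(D,X)}{\ind(D,G_i)}.
  \]
  The lower entries add up to $n$. The upper entries add up to $n$ if
  $v(X)=n$, and to at most $1$ otherwise. So the product vanishes unless
  every upper entry equals the lower one, and therefore
  \begin{equation}\label{e:q}
    q_i(X)=1 \ \text{ if } X\sim G_i, \qquad q_i(X)=0 \ \text{ otherwise.}
  \end{equation}

  Next we expand $q_i$. Sorting the copies of $F\in\mca$ by their vertex
  sets gives
  \[
    s(F,X)=\sum_{D\in\mca}s(F,D)\ind(D,X).
  \]
  By Lemma~\ref{l:inv}, each function $\ind(D,\cdot)$ is therefore a
  linear combination of the functions $s(F,\cdot)$ with $F\in\mca$.
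  Hence $q_i$ is a polynomial in the latter functions, of degree at most
  $n$ and with no constant term. Applying \eqref{e:id} to each monomial,
  we obtain
  \begin{equation}\label{e:a}
    q_i(X)=\sum_{Y\subseteq X}a_i(Y),
  \end{equation}
  where $a_i$ is a linear combination of the functions $c(\mcf,\cdot)$
  with $\mcf\in\fam$. Thus $a_i$, restricted to $\iso{\mcc_n}$, lies in
  the row space of $M_{\fam,\mcc_n}$.

  Let $j\leq i$. We claim that $a_i$ vanishes on all proper subgraphs of
  $G_j$. Otherwise, take a minimal proper subgraph $X$ with
  $a_i(X)\neq0$. By \eqref{e:a} we have $q_i(X)=a_i(X)\neq 0$, so
  $X\sim G_i$. Then $X$ has $n$ vertices, and so it arises from $G_j$ by
  deleting at least one edge. Every edge of $G_j$ lies on some card, so
  $w(X)<w(G_j)\leq w(G_i)$. This contradicts $X\sim G_i$.

  By the claim and \eqref{e:a}, we have $a_i(G_j)=q_i(G_j)$ for
  $j\leq i$. By \eqref{e:q}, this is $1$ for $j=i$ and $0$ for $j<i$.
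  The $d\times d$ matrix $(a_i(G_j))$ is therefore triangular with ones
  on the diagonal, and $\rank(M_{\fam,\mcc_n})\geq d$. The last
  assertion follows from Theorem~\ref{t:upper}.
\end{proof}

Theorems \ref{t:upper} and \ref{t:lower} together give the theorem of
Oliveira and Thatte. Keeping only a basis of rows leaves exactly
$d(\mcc_n)$ sequences. By Example~\ref{ex:all}, the largest rank for
simple graphs on $n\geq 3$ vertices is $d(n)$, and the reconstruction
conjecture for $n$ vertices is equivalent to the existence of a matrix
of full column rank.

\begin{remark}
  The matrix is defined in \cite{ot} only for finite classes, but
  Theorem 3.4 there does not repeat this hypothesis. The infinite case
  follows from the finite one. Since $e(G)\leq w(G)$, each deck belongs
  to finitely many unlabelled graphs in $\mcg_n$, so an infinite class
  has infinitely many decks. Applying Theorem~\ref{t:lower} to its
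  finite subclasses shows that the rank is infinite too, and both are
  countable. The convention $n\geq2$, implicit in \cite{ot}, is
  necessary, since a single vertex has no cover by smaller graphs.
\end{remark}

\begin{remark}
  The vectors $a_i$ have a closed form. By \eqref{e:q}, \eqref{e:a} and
  induction, $a_i$ vanishes on subgraphs with fewer than $n$ vertices.
  Inclusion--exclusion over sets of edges then turns \eqref{e:a} into
  \begin{equation}\label{e:closed}
    a_i(G)=\sum_{X\subseteq G,\;X\sim G_i}(-1)^{e(G)-e(X)}
    \qquad (G\in\mcc_n).
  \end{equation}
  If $\mcc_n$ is finite and satisfies Kocay's lemma, then
  Theorem~\ref{t:upper} shows that these $d$ vectors form a basis for
  the span of all possible rows of covering numbers.
\end{remark}

\begin{example}
  Consider the seven oriented graphs on three vertices, as in
  \cite[Example 3.5]{ot}. Their decks are determined by their numbers of
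  arcs, so $d=4$. The set $\mca$ consists of a single arc $A$ and a pair
  $N$ of isolated vertices. With $x=s(A,\cdot)$ and $y=s(N,\cdot)$, we
  have $q_i=\binom{x}{i-1}\binom{y-x}{4-i}$. For instance,
  $q_4=(x^3-3x^2+2x)/6$, and so
  \[
    a_4=\tfrac16\,c((A,A,A),\cdot)-\tfrac12\,c((A,A),\cdot)
    +\tfrac13\,c((A),\cdot).
  \]
  Formula \eqref{e:closed} gives the following basis, with one column
  for each of the seven graphs.
  \[
    \begin{array}{c|r|r|rrr|rr}
      \text{number of arcs} & 0 & 1 & 2 & 2 & 2 & 3 & 3\\ \hline
      a_1 & 1 & -1 & 1 & 1 & 1 & -1 & -1\\
      a_2 & 0 & 1 & -2 & -2 & -2 & 3 & 3\\
      a_3 & 0 & 0 & 1 & 1 & 1 & -3 & -3\\
      a_4 & 0 & 0 & 0 & 0 & 0 & 1 & 1
    \end{array}
  \]
  Taking one column for each deck gives the triangular matrix in the
  proof of Theorem~\ref{t:lower}.
\end{example}

\end{document}
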